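\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[The interface with a strong seed bank]{Scaling limits and fractal interfaces for the stochastic heat equation with a strong seed bank}
\author{Claude}
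\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the scaling limit of the interface in the stochastic heat equation with Wright--Fisher noise and a multi-layer seed bank. If the dormancy periods have finite mean, the limit is a single point performing a Brownian motion. If their tail is regularly varying with index $-\gamma$, where $0<\gamma<1$, the scaling is subdiffusive and there is a phase transition at $\gamma=2/3$. For $\gamma\le 2/3$ the limit is deterministic and solves the time-fractional heat equation. For $2/3<\gamma<1$ it is a new self-similar random field with values in $\{0,1\}$, in which the two types are separated by a Cantor set of Hausdorff dimension $2/\gamma-2$. The compact interface property holds for every such seed bank, but it survives the rescaling if and only if $\gamma>2/3$. The proofs treat ancestral lines as L\'evy processes in space-time which coalesce where their ranges intersect.
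\end{abstract}

\maketitle

\section{Introduction and main results}

Consider two selectively neutral types in a population on the real line. If individuals migrate diffusively and reproduce at random, the frequency of the first type solves Shiga's equation \cite{S88}
\begin{equation}\label{eq:SHE}
\partial_t u(t,x)=\frac{\Delta}{2}u(t,x)+\sqrt{u(t,x)(1-u(t,x))}\,\dot W(t,x),
\end{equation}
where $W$ is a space-time white noise. We always start from $u_0=\ind_{]-\infty,0]}$. The types then meet between the left and the right edge of the solution, which are defined by
\[
L(f)=\inf\{x: f(x)<1\},\qquad R(f)=\sup\{x: f(x)>0\}.
\]
Tribe \cite{T95} proved that both edges stay finite, which is known as the compact interface property. He also proved that under diffusive rescaling the interface becomes a single point performing a Brownian motion. See \cite{MT97} for its width and \cite{BHO16} for the symbiotic branching model.

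Many species keep a reservoir of dormant individuals, a \emph{seed bank}. Blath, Hammer and Nie \cite{BHN} added the seed bank of \cite{BGKW16} to Equation \eqref{eq:SHE}, and Nie \cite{N21} proved the compact interface property for the resulting system with equal switching rates. The question behind \cite{N21} is whether dormancy can change the qualitative behaviour of the interface. That paper asks in particular for the scaling limit, and points out that even tightness is a problem because the solutions are not martingales.

In these works the dormancy periods are exponential. The largest effects of dormancy are known to occur for \emph{strong} seed banks, where the periods are heavy-tailed \cite{BGKS13,GHO22}. To cover both situations we use the multi-layer seed bank of Greven, den Hollander and Oomen \cite{GHO22}:
\begin{equation}\label{eq:model}
\begin{aligned}
\partial_t u&=\frac{\Delta}{2}u+\sum_{l\ge1}c_l(v_l-u)+\sqrt{u(1-u)}\,\dot W,\\
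\partial_t v_l&=c_l'(u-v_l),\qquad\qquad u(0,\cdot)=v_l(0,\cdot)=u_0 .
\end{aligned}
\end{equation}
The rates $c_l\ge0$ are summable and the rates $c_l'>0$ are bounded. A single layer gives the equation of \cite{BHN,N21}. Put $\Pi(\dd s)=\sum_l c_lc_l'e^{-c_l's}\,\dd s$ and $u(t,\cdot)=u_0$ for $t\le0$. Solving for the $v_l$ turns \eqref{eq:model} into the delay equation
\begin{equation}\label{eq:delay}
b\,\partial_t u(t,x)+\int_0^\infty\big(u(t,x)-u(t-s,x)\big)\,\Pi(\dd s)=\frac{\Delta}{2}u(t,x)+\sqrt{\nu\, u(1-u)}\,\dot W(t,x)
\end{equation}
with $b=\nu=1$. The normalised measure $\Pi$ is the law of a dormancy period. The left-hand side of \eqref{eq:delay} is encoded by the function
\begin{equation}\label{eq:Phi}
\Phi(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda s})\,\Pi(\dd s)=b\lambda+\sum_{l\geq 1}\frac{c_l\lambda}{\lambda+c_l'} .
\end{equation}
We write $\Phi_*$ for the function that belongs to \eqref{eq:model}, and assume that
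\begin{equation}\label{eq:RV}
\Phi_*\text{ is regularly varying at $0$ with index }\gamma\in\,]0,1].
\end{equation}
A finite mean dormancy period gives $\gamma=1$. For $\gamma<1$, condition \eqref{eq:RV} says that the tail $\bar\Pi(t)=\Pi(]t,\infty[)$ is regularly varying with index $-\gamma$. For real $n\ge1$ set
\[
\ell_n=\Phi_*(1/n)^{-1/2}=n^{\gamma/2+o(1)},\qquad u_n(t,x)=u(nt,\ell_nx).
\]
Then $u_n$ solves \eqref{eq:delay} with the parameters
\begin{equation}\label{eq:rescaled}
\Phi_n(\lambda)=\ell_n^2\,\Phi_*(\lambda/n)\longrightarrow\lambda^\gamma,\qquad \nu_n=\ell_n^3/n=n^{3\gamma/2-1+o(1)} .
\end{equation}
So the effective noise becomes infinitely strong when $\gamma>2/3$.

On this scale an ancestral line moves like the fractional kinetics process $B_{\alpha(t)}$. Here $B$ is a Brownian motion and $\alpha$ is the inverse of an independent subordinator with Laplace exponent $\lambda^\gamma$ (see \cite{MS04}). The line is dormant during the jumps of the subordinator and active otherwise. Two lines can merge only when both are active, so for $\gamma<1$ they can pass each other without merging. We will see that this breaks the interface into infinitely many pieces.

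The value $2/3$ already occurs in \cite{GHO22}, where it separates local coexistence from clustering for the lattice model on $\mathbb Z$. Random fields dual to instantly coalescing Markov processes were constructed in \cite{E97,DEFKZ00}. To our knowledge, neither the scaling limit nor the geometry of the interface was known for any strong seed bank.

Our proofs regard an ancestral line as a L\'evy process in the space-time plane, parametrised by the time spent active. Coalescence is then governed by intersection local time, which we control by the classical second moment method (cf.\ \cite{LRS89}). Tightness comes from the bound $0\le u\le1$, which limits the quadratic variation whatever the strength of the noise. For the geometry of the limit we show that its dual comes down from infinity. This combines a pigeonhole argument, in the spirit of \cite{DEFKZ00,EMS13}, with a balance between active and dormant lines. The edges are treated by the method of Iscoe \cite{I88}, as in \cite{T95,N21}, together with monotonicity in $\nu$.

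Let $\cM$ be the set of measurable functions $\R\to[0,1]$ modulo null sets, with the topology of convergence against test functions in $C_c^\infty(\R)$. It is compact and metrisable. Our first result identifies the scaling limit.

\begin{thm}\label{thm:limit}
Assume \eqref{eq:RV}. As $n\to\infty$, the process $u_n$ converges in law in $C([0,\infty[,\cM)$ to a limit $U$ whose law depends only on $\gamma$.
\begin{enumerate}[(i)]
\item If $\gamma=1$, then $U(t,x)=\ind_{\{x\le B_t\}}$ for a standard Brownian motion $B$.
\item If $2/3<\gamma<1$, then $U$ is the following $\{0,1\}$-valued random field. From points $(t_i,x_i)$, $i\le k$, run fractional kinetics processes backwards in time. Let them move independently, and merge two of them as soon as they are active at the same time and place. If $\xi_i$ is the position of the $i$-th line at time $0$, then $(U(t_i,x_i))_{i\le k}$ has the law of $(u_0(\xi_i))_{i\le k}$. Moreover, $(u_n(t_i,x_i))_{i\le k}$ converges in law to this vector.
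\item If $\gamma\le2/3$, then $U$ is deterministic and $U(t,x)=\bP(B_{\alpha(t)}\ge x)$. This is the solution of the time-fractional heat equation $\partial_t^\gamma U=\frac{\Delta}{2}U$ started from $u_0$.
\end{enumerate}
\end{thm}

The main result describes the limit in case (ii). For $f\in\cM$ let $\cI(f)$ be the set of $x$ such that $0<\int_Jf<|J|$ for every bounded open interval $J\ni x$. This closed set consists of the points near which both types are present. Each component of its complement is occupied by a single type.

\begin{thm}\label{thm:cantor}
Let $2/3<\gamma<1$ and $t>0$. Almost surely $\cI(U(t,\cdot))$ is non-empty and compact, and
\[
\dim_H\big(\cI(U(t,\cdot))\cap J\big)=\frac{2}{\gamma}-2
\]
for every open interval $J$ that meets it. In particular, it is a Cantor set.
\end{thm}

As $\gamma$ decreases from $1$ to $2/3$, the dimension increases from $0$ to $1$. The limit thus interpolates between the single point of case (i) and the complete mixing of case (iii). Finally, we return to the edges. Set
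\[
D(t)=\sup_{0\le s\le t}\max\{R(u(s,\cdot)),-L(u(s,\cdot))\}.
\]
Each $v_l(t,x)$ is an average of past values of $u(\cdot,x)$, so $D(t)$ also bounds the edges of all dormant layers.

\begin{thm}\label{thm:edges}
Every solution of \eqref{eq:model} satisfies $D(t)<\infty$ for all $t$, almost surely. Assume now \eqref{eq:RV}. If $\gamma>2/3$, there is a constant $C$ such that
\[
\PP(D(t)>r\ell_t)\le Ce^{-r/C}\qquad\text{for all }t\ge1,\ r\ge0 .
\]
If $\gamma\le2/3$, then $R(u(t,\cdot))/\ell_t\to\infty$ in probability as $t\to\infty$.
\end{thm}

Several questions remain open. For $\gamma>2/3$ we prove that the rescaled edges are tight, but not that they converge. Theorem \ref{thm:cantor} concerns a fixed time, and there may be exceptional times at which the interface is larger. For $\gamma\le2/3$ we expect Gaussian fluctuations around the deterministic profile.

\section{The stochastic heat equation with a strong seed bank}\label{sec:model}

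We call $\Phi$ \emph{admissible} if it has the form \eqref{eq:Phi}, with $b>0$ and rates as above, and if $\Phi(1)=1$. All $\Phi_n$ are admissible. Our estimates will depend on $\Phi$ only through the constants in the bound
\begin{equation}\label{eq:P}
\Phi(\lambda)\ge c_0\lambda^{\gamma'}\qquad\text{for all }\lambda\ge1 ,
\end{equation}
where $0<\gamma'\le 1$. Each admissible $\Phi$ satisfies \eqref{eq:P} with $\gamma'=1$ and $c_0=b$. Under \eqref{eq:RV}, for every $\gamma'<\gamma$ the functions $\Phi_n$ satisfy \eqref{eq:P} with $c_0$ independent of $n$. This follows from Potter's bounds \cite[Theorem 1.5.6]{BGT} near $0$, and from $\Phi_*(\lambda)\asymp\lambda$ away from $0$. The letters $c$ and $C$ denote positive constants that may change from line to line.

A solution of \eqref{eq:delay} is an adapted $[0,1]$-valued field $u$, continuous on $]0,\infty[\times\R$, with the following property. For $\phi\in C_c^\infty(\R)$, the process $y(t)=\langle u(t,\cdot)-u_0,\phi\rangle$ satisfies
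\begin{equation}\label{eq:weak}
b\,y(t)+\int_0^t\bar\Pi(t-s)y(s)\,\dd s=\int_0^t\langle u(s,\cdot),\tfrac12\phi''\rangle\,\dd s+M_t(\phi).
\end{equation}
Here $M=\sqrt{\nu u(1-u)}\,W$ is a martingale measure with intensity $Q(\dd s,\dd x)=\nu u(1-u)\,\dd s\,\dd x$. We denote the filtration by $(\cF_t)$.

Solutions exist, in the probabilistically weak sense, by the construction used for one layer in \cite{BHN}. Replace the square root by Lipschitz approximations vanishing outside $]0,1[$, truncate the delayed values of $u$ to $[0,1]$, and solve by Picard iteration. The drift is non-negative at $u=0$ and non-positive at $u=1$, so the comparison theorem of \cite{S94} keeps the solution in $[0,1]$. All coefficients are then bounded, Kolmogorov's criterion gives tightness, and any limit point is a solution. Uniqueness in law follows from Theorem \ref{thm:duality} below.

\begin{defn}
Let $\Phi$ be admissible or $\Phi(\lambda)=\lambda^\gamma$. Let $S$ be a subordinator with Laplace exponent $\Phi$ and $B$ an independent Brownian motion. The \emph{lineage} started from $z=(s,x)\in\R^2$ is the L\'evy process
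\[
Z_a=(s+S_a,\,x+B_a),\qquad a\ge0 .
\]
We call the two coordinates \emph{level} and \emph{position}, and the closure of the range the \emph{trace}. For $r\in\R$ put
\[
\alpha(r)=\inf\{a\ge0:s+S_a>r\},\qquad Z(r)=Z_{\alpha(r)},\qquad X(r)=x+B_{\alpha(r)} .
\]
\end{defn}

Level $r$ corresponds to time $-r$ in the population, and we write $\hat u(r,x)=u(-r,x)$. The process $X$ is an on/off Brownian motion, and $Z(r)$ is the next point at which the lineage is active. As $S$ is strictly increasing, the only possible point of the trace at level $r$ is $(r,X(r))$. We write $\bP$ and $\bE$ for lineages, which are always independent of $u$.

For independent lineages $Z^1,\dots,Z^k$, let $(\cG_r)$ be the usual augmentation of the filtration generated by the $Z^i$ stopped at $\alpha^i(r)$. Given $\cG_r$, they continue as independent lineages started from the points $Z^i(r)$. By right-continuity this extends to $(\cG_r)$-stopping times. We refer to it as the strong Markov property.

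The Green function $g$ is defined by $\bE\int_0^\infty f(S_a,B_a)\,\dd a=\int_{\R^2}fg$. If \eqref{eq:P} holds with $\gamma'>2/3$, then $\tilde g(t,x)=e^{-t}g(t,x)$ belongs to $L^2(\R^2)$ by Lemma \ref{lem:green}. This applies to every admissible $\Phi$.

\begin{prop}\label{prop:mild}
Let $u$ solve \eqref{eq:delay} with admissible $\Phi$, and set $m(t,x)=\bE_{(-t,x)}[u_0(X(0))]$. Then for $t>0$, $z\in\R^2$ and $r\le0$,
\begin{align}
u(t,x)&=m(t,x)+\int_0^t\!\!\int_\R g(t-s,x-y)\,M(\dd s,\dd y),\label{eq:mild}\\
\E[\hat u(z)\,|\,\cF_{-r}]&=\bE_z[\hat u(Z(r))].\label{eq:cond}
\end{align}
\end{prop}

\begin{proof}
Let $a_j$ be the time of the $j$-th jump of $S$, and $g_j$ the Green function of the lineage killed at $a_j$. Take $z=(-t,x)$ with $t>-r$. The usual mild form of \eqref{eq:delay}, started at time $-r$, is the case $j=1$ of
\[
\hat u(z)=\bE_z\big[\hat u(Z_{a_j\wedge\alpha(r)})\big]+\int_{-r}^t\int_\R g_j(t-s,x-y)\,M(\dd s,\dd y).
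\]
The general case follows by inserting this identity into itself and using the stochastic Fubini theorem. As $j\to\infty$, we have $a_j\to\infty$, and $g_j\uparrow g$ in $L^2([0,t]\times\R)$. The limiting identity gives both claims. For $t\le -r$, Equation \eqref{eq:cond} is trivial.
\end{proof}

Two independent lineages from $z_i$ and $z_j$ have an intersection local time $\Lambda^{ij}$, constructed in Lemma \ref{lem:localtime}. It is a random measure carried by the intersection of the traces, with mean density $g(\cdot-z_i)g(\cdot-z_j)$. We write $\Lambda^{ij}(r)$ for its mass up to level $r$, which is continuous in $r$.

\begin{defn}\label{def:coal}
Take independent lineages $Z^1,\dots,Z^k$. For $\nu<\infty$ and $i<j$, let
\[
\tau^{ij}=\inf\{r:\nu\Lambda^{ij}(r)>\mathbf e^{ij}\},
\]
with independent standard exponential variables $\mathbf e^{ij}$. For $\nu=\infty$, let $\tau^{ij}$ be the lowest level at which the two traces intersect. We use $\nu=\infty$ only for $\Phi(\lambda)=\lambda^\gamma$ with $\gamma>2/3$, and then identify lineages with the same starting point.

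Go through the $\tau^{ij}$ in increasing order. If $i$ and $j$ are both still alive at $\tau^{ij}$, remove $j$ and say that it merges into $i$. Let $Y^j(r)$ equal $Z^j(r)$ until $j$ merges into some $i$, and $Y^i(r)$ afterwards. We call $(Y^1,\dots,Y^k)$ \emph{coalescing lineages with rate $\nu$}.
\end{defn}

Almost surely there are no ties, and $Z^i(\tau^{ij})=Z^j(\tau^{ij})$; for $\nu=\infty$ see Lemma \ref{lem:meeting}. By the strong Markov property, it does not matter in law which of the two lineages is followed after a merger. Hence the law of the system does not depend on the labelling, and each subfamily is again a system of coalescing lineages. We call the latter property \emph{consistency}. When $u_0$ is applied to a point of $\R^2$, it acts on the position.

\begin{thm}\label{thm:duality}
Let $u$ solve \eqref{eq:delay} with admissible $\Phi$, and let $Y^i$ be coalescing lineages with rate $\nu$ started from $z_1,\dots,z_k$. Then
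\[
\E\Big[\prod_{i=1}^k\hat u(z_i)\Big]=\bE\Big[\prod_{i=1}^ku_0(Y^i(0))\Big].
\]
Moreover, $\E[\prod_i(1-\hat u(z_i))]$ is non-decreasing in $\nu$.
\end{thm}

\begin{proof}
Write $\mathbf Z(r)=(Z^i(r))_{i\le k}$ for the independent lineages, and $\Lambda=\sum_{i<j}\Lambda^{ij}$. Suppose that bounded measurable functions $f$, $F$ and $H^{ij}$ satisfy, for all $\mathbf z\in(\R^2)^k$,
\begin{equation}\label{eq:FK1}
f(\mathbf z)=\bE_{\mathbf z}\Big[F(\mathbf Z(0))+\sum_{i<j}\int_{-\infty}^0(H^{ij}-\nu f)(\mathbf Z(r))\,\dd\Lambda^{ij}(r)\Big].
\end{equation}
By the strong Markov property, $f(\mathbf Z(r))+\sum_{i<j}\int_{-\infty}^r(H^{ij}-\nu f)(\mathbf Z)\,\dd\Lambda^{ij}$ is a right-continuous martingale for $r\le0$. Integration by parts against $e^{-\nu\Lambda(r)}$ gives
\begin{equation}\label{eq:FK2}
f(\mathbf z)=\bE_{\mathbf z}\Big[e^{-\nu\Lambda(0)}F(\mathbf Z(0))+\sum_{i<j}\int_{-\infty}^0e^{-\nu\Lambda(r)}H^{ij}(\mathbf Z(r))\,\dd\Lambda^{ij}(r)\Big].
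\end{equation}

Let $f_k(\mathbf z)=\E[\prod_i\hat u(z_i)]$ and $F(\mathbf z)=\prod_iu_0(z_i)$. Apply It\^o's formula to the product of the bounded martingales $\E[\hat u(z_i)\,|\,\cF_t]$. By Proposition \ref{prop:mild}, the difference $f_k(\mathbf z)-\bE_{\mathbf z}[F(\mathbf Z(0))]$ equals
\[
\nu\sum_{i<j}\int_{\{w=(r,y):\,r<0\}}g(w-z_i)g(w-z_j)\,\E\Big[\big(\hat u(w)-\hat u(w)^2\big)\prod_{l\ne i,j}\bE_{z_l}[\hat u(Z^l(r))]\Big]\dd w .
\]
The measure $\Lambda^{ij}$ is independent of the other lineages, and $Z^i(r)=Z^j(r)=w$ for $\Lambda^{ij}$-almost every $w=(r,y)$. So $f_k$ satisfies \eqref{eq:FK1} with $H^{ij}(\mathbf z)=\nu f_{k-1}(\mathbf z^{(j)})$, where $\mathbf z^{(j)}$ is $\mathbf z$ without its $j$-th entry. The right-hand side of \eqref{eq:FK2} is then the decomposition of the coalescing system at its first merger. The duality follows by induction on $k$.

The same equations hold for $1-u$, with $1-u_0$ in place of $u_0$. Let $f_k$ and $f_k'$ now be the moments of $1-u$ for rates $\nu\le\nu'$. Their difference $f_k'-f_k$ satisfies \eqref{eq:FK1} with $F=0$ and
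\[
H^{ij}(\mathbf z)=\nu(f'_{k-1}-f_{k-1})(\mathbf z^{(j)})+(\nu'-\nu)\big(f'_{k-1}(\mathbf z^{(j)})-f_k'(\mathbf z)\big).
\]
The second term is non-negative because solutions take values in $[0,1]$. Since $f_1'=f_1$, induction and \eqref{eq:FK2} give $f_k'\ge f_k$.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}

By Lemma \ref{lem:increments} and Kolmogorov's criterion, the processes $\langle u_n(t,\cdot),\phi\rangle$ are tight for each $\phi\in C_c^\infty(\R)$. As $\cM$ is compact, $(u_n)$ is tight in $C([0,\infty[,\cM)$. It remains to identify the limit.

Objects belonging to $u_n$ carry the index $n$. By \eqref{eq:rescaled}, the subordinators $S_n$ converge in law, in the Skorokhod topology, to the subordinator with exponent $\lambda^\gamma$. The limit is strictly increasing, so the inverses converge as well. In particular,
\begin{equation}\label{eq:mean}
m_n(t,x)\longrightarrow\bP(B_{\alpha(t)}\ge x)\qquad\text{for }t>0 .
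\end{equation}

\begin{proof}[The case $\gamma\le2/3$]
By \eqref{eq:mild} and $0\le u_n\le1$,
\[
\int_0^t\!\!\int_\R g_n(t-s,x-y)^2\,\E[Q_n(\dd s,\dd y)]=\operatorname{Var}u_n(t,x)\le m_n(1-m_n)(t,x).
\]
Multiply by $e^{-2t}$ and integrate over $t$ and $x$. By Lemma \ref{lem:displacement} the right-hand side stays bounded, so
\[
\|\tilde g_n\|_2^2\ \E\int_0^\infty\!\!\int_\R e^{-2s}\,Q_n(\dd s,\dd y)\le C .
\]
Lemma \ref{lem:green} gives $\|\tilde g_n\|_2\to\infty$. Hence $\E[Q_n([0,T]\times\R)]\to0$ for every $T$.

Let $\psi$ be continuous with compact support in $[0,T]\times\R$. By \eqref{eq:mild}, the variable $\int(u_n-m_n)\psi$ is a stochastic integral against $M_n$ over $[0,T]\times\R$. Its integrand is at most $\|\psi\|_\infty\int_0^T\!\int g_n$ in absolute value, which is bounded in $n$ by Lemma \ref{lem:displacement}. So it tends to $0$ in $L^2$. Together with \eqref{eq:mean}, this identifies every limit point at almost every time, and by continuity at all times.
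\end{proof}

\begin{proof}[The case $\gamma>2/3$]
Now $\nu_n\to\infty$. Fix distinct points $z_i=(-t_i,x_i)$ with $t_i>0$. By Lemma \ref{lem:localtime} and Skorokhod's representation theorem, we may assume that almost surely $Z_n^i\to Z^i$ as paths and $\Lambda_n^{ij}\to\Lambda^{ij}$ vaguely. We use the same variables $\mathbf e^{ij}$ for all $n$. Define $\tau_n^{ij}$ with rate $\nu_n$, and $\tau^{ij}$ with rate $\infty$. We claim that
\begin{equation}\label{eq:tauconv}
\tau_n^{ij}\longrightarrow\tau^{ij}\qquad\text{almost surely.}
\end{equation}
If $r<r'<\tau^{ij}$, the limiting traces up to level $r'$ are disjoint compact sets. So for large $n$ the traces of $Z_n^i$ and $Z_n^j$ are disjoint up to level $r$, and $\tau_n^{ij}\ge r$. If $r>r'>\tau^{ij}$, then $\Lambda^{ij}(r')>0$ by Lemma \ref{lem:meeting}. Thus $\nu_n\Lambda_n^{ij}(r)\to\infty$, and $\tau_n^{ij}\le r$ for large $n$. This proves \eqref{eq:tauconv}.

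By Lemmas \ref{lem:meeting} and \ref{lem:pair}, the $\tau^{ij}$ are finite, distinct and non-zero. So for large $n$ the same labels are alive at level $0$ as in the limit. Also $X_n^i(0)\to X^i(0)\ne0$ almost surely. Theorem \ref{thm:duality} now gives
\begin{equation}\label{eq:moments}
\E\Big[\prod_iu_n(t_i,x_i)\Big]\longrightarrow\bE\Big[\prod_iu_0(Y^i(0))\Big],
\end{equation}
where the $Y^i$ coalesce with rate $\infty$.

The proof of \eqref{eq:tauconv} also applies to two independent lineages from the same point $(-t,x)$, and shows that $\tau_n^{12}\to-t$. Hence
\[
\E[u_n(t,x)-u_n(t,x)^2]\le\bP(\tau_n^{12}>0)\longrightarrow0 .
\]
So every limit point of $(u_n(t_i,x_i))_i$ is $\{0,1\}^k$-valued, and is therefore determined by \eqref{eq:moments}. Thus the finite-dimensional distributions of $u_n$ converge to those of a field $U$. Extend it by $U(t,\cdot)=u_0$ for $t\le0$, and put $\hat U(r,x)=U(-r,x)$. By consistency,
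\begin{equation}\label{eq:Ulaw}
(\hat U(z_i))_{i\le k}\overset{d}{=}(u_0(Y^i(0)))_{i\le k}\qquad\text{for all }z_1,\dots,z_k\in\R^2 .
\end{equation}
By Lemma \ref{lem:pair}(a), the field $U$ is continuous in probability on $]0,\infty[\times\R$. We fix a jointly measurable version. Integrating \eqref{eq:moments} over the $x_i$ shows that all joint moments of the variables $\langle u_n(t_i,\cdot),\phi_i\rangle$ converge to those of $\langle U(t_i,\cdot),\phi_i\rangle$. This identifies the limit in $C([0,\infty[,\cM)$ and proves (ii).

For $\gamma=1$, the $Y^i$ are instantly coalescing Brownian motions running backwards in time. They can be realised together with a forward Brownian motion $B$ from the origin which they do not cross; this is part of the double Brownian web, see \cite[Section 2]{SSS17}. Then $u_0(Y^i(0))=\ind_{\{x_i\le B_{t_i}\}}$ almost surely, which proves (i).
\end{proof}

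\section{Proof of Theorem \ref{thm:cantor}}

In this section $\Phi(\lambda)=\lambda^\gamma$ with $2/3<\gamma<1$, and $\nu=\infty$. We put
\begin{equation}\label{eq:exponents}
\beta=\frac{3\gamma}{2}-1,\qquad \rho=\frac{2\beta}{\gamma}=3-\frac2\gamma,\qquad \theta_j=\theta_0\,2^{-j\gamma/4},
\end{equation}
where $\theta_0$ is chosen so that $\sum_{j\ge1}\theta_j=1$. The dimension we are aiming for is $1-\rho$. Coalescing lineages are invariant in law under $(r,x)\mapsto(\lambda r,\lambda^{\gamma/2}x)$, and by \eqref{eq:Ulaw} so is $U$. We may therefore take $t=1$, and we write $\cI=\cI(U(1,\cdot))$.

\begin{prop}\label{prop:upper}
Almost surely $\cI$ is non-empty and compact, and $\dim_H\cI\le1-\rho$.
\end{prop}

\begin{proof}
Start coalescing lineages at level $0$ from finitely many points of $[0,1]$. We show that, with $C$ independent of these points,
\begin{align}
\bP(\text{some $Y^i$ moves a distance $R$ or more by level }1)&\le CR^2e^{-\theta_0R},&&R\ge1,\label{eq:far}\\
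\bP(\text{at least two lineages are alive at level }T)&\le CT^{-\beta}\log^3T,&&T\ge2.\label{eq:allmerge}
\end{align}

Suppose that $Y^i$ moves a distance $R$. Then for some $j\ge1$ it moves at least $R\theta_j$ between levels $2^{-j}$ and $2^{1-j}$. By Lemma \ref{lem:displacement} and the Borel--Cantelli lemma there is a largest such $j$. For this $j$, the position at level $2^{-j}$ lies in $[-R,R+1]$. By Lemma \ref{lem:cdi}, the expected number of lineages alive in this interval at level $2^{-j}$ is at most $CR^22^{j\gamma/2}$. The Markov property and Lemma \ref{lem:displacement} now bound the probability in \eqref{eq:far} by
\[
\sum_{j\ge1}CR^22^{j\gamma/2}\exp\big(-\theta_0R\,2^{j\gamma/4}\big)\le CR^2e^{-\theta_0R}.
\]

For \eqref{eq:allmerge}, add a reference lineage started from $(1,0)$. Let $(s_i,y_i)$ be the points $Z^i(1)$ of the lineages alive at level $1$. By consistency and Lemma \ref{lem:pair}(a), given $\cG_1$, lineage $i$ fails to merge with the reference lineage by level $T$ with probability at most $CT^{-\beta}(s_i^\beta+|y_i|^\rho)$. (This is trivial if $s_i>T/2$.) Outside the event in \eqref{eq:far} we have $|y_i|\le R+1$. As $s_i\ge1$ and $\rho<1$, the probability in \eqref{eq:allmerge} is at most
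\[
CR^2e^{-\theta_0R}+CT^{-\beta}R^3\,\bE\Big[\sum_i\frac{s_i^\beta}{(1+|y_i|)^2}\Big].
\]
The expectation is bounded by Lemma \ref{lem:cdi}. Taking for $R$ a large multiple of $\log T$ gives \eqref{eq:allmerge}.

Since $U$ is continuous in probability, almost surely the following holds for a given interval: if $U(1,\cdot)$ is constant on its rational points, then it equals this constant almost everywhere on the interval. So \eqref{eq:Ulaw} and \eqref{eq:far} show that the probability that $U(1,\cdot)$ differs from $u_0$ on a non-null subset of $[j,j+1]$ is summable over $j\in\mathbb Z$. Hence $U(1,\cdot)=u_0$ almost everywhere outside a bounded set. It follows that $\cI$ is compact, and it is non-empty because $\R$ is connected.

In the same way, \eqref{eq:allmerge} and scaling give, for small $\delta$,
\[
\PP(\cI\cap[x,x+\delta]\ne\emptyset)\le\PP\big(U(1,\cdot)\text{ is not a.e.\ constant on }[x-\delta,x+2\delta]\big)\le C\delta^\rho\log^3(1/\delta).
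\]
So the part of $\cI$ in a bounded interval is covered by intervals of length $\delta$ whose expected number is $O(\delta^{\rho-1}\log^3(1/\delta))$. By Fatou's lemma, its $d$-dimensional Hausdorff measure vanishes for every $d>1-\rho$.
\end{proof}

The lower bound uses the second moment method. To obtain an almost sure statement, we need a first moment bound that holds for an arbitrary past.

\begin{prop}\label{prop:first}
There are $\eps,\delta_0\in\,]0,1/4[$ and $c>0$ with the following property. Let $\Theta\colon\R^2\to\{0,1\}$ be measurable, and set $p(z)=\bE_z[\Theta(Z(1))]$. Then $p$ is continuous below level $1$. If $|p(0,0)-\frac12|<\frac18$, then coalescing lineages from $(0,x)$ and $(0,x+\delta)$ satisfy
\[
\bP\big(\Theta(Y^1(1))\ne\Theta(Y^2(1))\big)\ge c\,\delta^\rho\qquad\text{for }|x|\le\eps,\ 0<\delta\le\delta_0 .
\]
\end{prop}

\begin{proof}
A lineage from $(0,0)$ passes level $1$ by a jump, so $Z(1)$ has a density by the compensation formula. For any other starting point $z$ below level $1$, the law of $Z(1)$ is the image of this density under an invertible affine map depending continuously on $z$. It is therefore continuous in $z$ in total variation. So $p$ is continuous. Moreover, we can choose $\eps$, independently of $\Theta$, such that the assumption on $p(0,0)$ implies $\frac14\le p\le\frac34$ on $K=[0,\eps]\times[-3\eps,3\eps]$.

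The idea is to send one lineage to sleep beyond level $1$ while the other is still in $K$. Let $\tau=\tau^{12}$ and $0<H<1$. Let $\sigma$ be the first level at which $Z^1$ or $Z^2$ begins a jump longer than $H$. Before its first such jump, $S$ advances on average by $\int_0^Hs\,\Pi(\dd s)/\bar\Pi(H)=CH$, where $\Pi$ is now the stable L\'evy measure. On $\{\sigma>H\}$ the point $Z^1(H)$ has level at most $2H$. So for $A\ge4$, Markov's inequality gives
\[
\bP(\tau>H,\ \sigma>AH)\le CA^{-1}\bP(\tau>H).
\]
For $\delta\le H^{\gamma/2}$, parts (a) and (b) of Lemma \ref{lem:pair} then yield
\[
\bP(\sigma\le AH<\tau)\ge\big(cA^{-\beta}-CA^{-1}\big)\,\delta^\rho H^{-\beta}.
\]
As $\beta<1$, we can fix $A$ so that the bracket is positive. Call it $2c'$. By Lemma \ref{lem:pair}(c), we can next fix $A'$ so that the probability that a lineage moves a distance $A'H^{\gamma/2}$ by level $\tau$ is at most $c'\delta^\rho H^{-\beta}$. Finally, fix $H$ with $(A+1)H\le\eps$ and $A'H^{\gamma/2}\le\eps$, and let $\delta_0=\min(\eps,H^{\gamma/2})$.

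With probability at least $c'\delta^\rho$, we now have $\sigma<\tau$ and $\sigma\le AH$, and both positions at level $\sigma$ lie in $[-3\eps,3\eps]$. Independently of this event, the jump beginning at $\sigma$ is longer than $1$ with probability $H^\gamma$. Suppose that all this happens, and say that $Z^1$ jumps. Then the lineages do not merge by level $1$, and $Z^1(1)$ is $\cG_\sigma$-measurable. The point $Z^2(\sigma)$ has level at most $\sigma+H$, so it lies in $K$. Given $\cG_\sigma$, the variable $\Theta(Z^2(1))$ has mean $p(Z^2(\sigma))\in[\frac14,\frac34]$. It therefore differs from $\Theta(Z^1(1))$ with probability at least $\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cantor}]
Fix an open interval $J$ with rational endpoints and $0<d<1-\rho$. Let $G$ be the event $\{\dim_H(\cI\cap J)\ge d\}$. In view of Proposition \ref{prop:upper}, it suffices to show that $G$ holds almost surely on $\{\cI\cap J\ne\emptyset\}$.

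For $0<h<1$, let $\cH_h$ be the completed $\sigma$-field generated by $U(t,x)$, $t\le1-h$, $x\in\R$. Let $Y^i$ be coalescing lineages from the points $(-1,x_i)$, independent of $U$. Then
\begin{equation}\label{eq:Umarkov}
\E\Big[\prod_iU(1,x_i)\,\Big|\,\cH_h\Big]=\bE\Big[\prod_i\hat U(Y^i(h-1))\Big].
\end{equation}
To see this, multiply both sides by $\prod_j\hat U(w_j)$, where the $w_j$ have level at least $h-1$, and take expectations. By \eqref{eq:Ulaw}, the resulting identity is the Markov property at level $h-1$ of the coalescing lineages from all the points $(-1,x_i)$ and $w_j$.

Let $p_h(x)$ be the right-hand side of \eqref{eq:Umarkov} for a single point $x$. It is continuous in $x$ by Proposition \ref{prop:first}. We claim that there is $\eta>0$ such that, whenever $[x_0-h^{\gamma/2},x_0+h^{\gamma/2}]\subseteq J$,
\begin{equation}\label{eq:claim}
\PP(G\,|\,\cH_h)\ge\eta\qquad\text{on the event }\{|p_h(x_0)-\tfrac12|<\tfrac18\}.
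\end{equation}
Put $f(x)=U(1,x_0+h^{\gamma/2}x)$ and consider the random measures
\[
\mu_\delta(\dd x)=\delta^{-\rho}\,\ind_{\{f(x)\ne f(x+\delta)\}}\ind_{[-\eps,\eps]}(x)\,\dd x,\qquad \mathcal E(\mu_\delta)=\iint|x-y|^{-d}\mu_\delta(\dd x)\mu_\delta(\dd y).
\]
The measure $\mu_\delta$ is carried by the closed $\delta$-neighbourhood of $\cI(f)$. By \eqref{eq:Umarkov} and scaling, given $\cH_h$ the vector $(f(x_i))_i$ has the law of $(\Theta(Y^i(1)))_i$. Here the lineages start from $(0,x_i)$, and $\Theta$ is the rescaled past of $U$. On the event in \eqref{eq:claim}, Proposition \ref{prop:first} and Lemma \ref{lem:four} give
\[
\E[\mu_\delta(\R)\,|\,\cH_h]\ge c,\qquad \E[\mathcal E(\mu_\delta)\,|\,\cH_h]\le C\iint_{[-\eps,\eps]^2}|x-y|^{-d-\rho}\,\dd x\,\dd y\le C .
\]
Note that $\mu_\delta(\R)^2\le\mathcal E(\mu_\delta)$. By the Paley--Zygmund and Markov inequalities, there are constants $\eta,C'>0$ such that for each $\delta\le\delta_0$, with conditional probability at least $\eta$,
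\[
\mu_\delta(\R)\ge c/2\qquad\text{and}\qquad\mathcal E(\mu_\delta)\le C' .
\]
With conditional probability at least $\eta$, this holds for infinitely many $\delta$ of the form $1/j$. A weak limit point of the corresponding measures is non-zero, has finite energy, and is carried by $\cI(f)\cap[-\eps,\eps]$. By the energy method this set has dimension at least $d$, which proves \eqref{eq:claim}.

Now let $h\downarrow0$ along a sequence. As $U$ is continuous in probability, $U(1,\cdot)$ is measurable with respect to $\bigvee_h\cH_h$. By martingale convergence and Fubini's theorem, almost surely $\PP(G\,|\,\cH_h)\to\ind_G$, and $p_h(x)\to U(1,x)$ for almost every $x$. On $\{\cI\cap J\ne\emptyset\}$ there are thus $x',x''\in J$ with $p_h(x')\to0$ and $p_h(x'')\to1$. For small $h$, continuity gives a rational $x_0$ between them with $|p_h(x_0)-\frac12|<\frac18$, and \eqref{eq:claim} applies to it. Hence $\ind_G\ge\eta$, that is, $G$ holds.
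\end{proof}

\section{Proof of Theorem \ref{thm:edges}}

\begin{prop}\label{prop:edge}
Let $\Phi$ be admissible and satisfy \eqref{eq:P} with $\gamma'>2/3$. Let $u$ solve \eqref{eq:delay} with $\nu\ge\nu_0>0$. Then
\[
\PP\big(u(t,x)>0\text{ for some }t\le T,\ x\ge R+1\big)\le Ce^{-R/C}\qquad\text{for }R\ge0,
\]
where $C$ depends only on $c_0$, $\gamma'$, $\nu_0$ and $T$.
\end{prop}

\begin{proof}
Let $(t_i,x_i)_{i\ge1}$ be dense in $]0,T]\times[R+1,\infty[$. By continuity, the probability that $u$ vanishes on this set is $\lim_k\E[\prod_{i\le k}(1-u(t_i,x_i))]$. By Theorem \ref{thm:duality} it is non-decreasing in $\nu$. So we may assume that $\nu=\nu_0$, and also that $R$ is large. Set
\[
\sigma=T\wedge\inf\{t>0:u(t,x)>1/2\text{ for some }x\ge R-1\}.
\]

We first bound $\PP(\sigma<T)$. By Lemma \ref{lem:displacement}, we have $m(t,x)\le Ce^{-x/C}$ for $t\le T$ and $x\ge0$. The field $N=u-m$ satisfies $|N|\le1$ and $\E|N|\le2m$. By \eqref{eq:mild}, the Burkholder--Davis--Gundy inequality and Lemma \ref{lem:green}, there is $\vartheta>0$ such that for $p\ge2$, $j\ge0$ and $z,z'\in[0,T]\times[j,j+1]$,
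\[
\E|N(z)-N(z')|^p\le C_p\min\big(|z-z'|^{2\vartheta p},e^{-j/C}\big)\le C_p|z-z'|^{\vartheta p}e^{-j/(2C)} .
\]
Take $p>2/\vartheta$. Since $N(0,\cdot)=0$, Kolmogorov's criterion bounds the $p$-th moment of the supremum of $|N|$ on this rectangle by $Ce^{-j/C}$. Summing over $j\ge R-2$ and using $m\le1/4$ there, we get
\begin{equation}\label{eq:sigma}
\PP(\sigma<T)\le Ce^{-R/C}.
\end{equation}

For $0<\eta<1/2$, let $d_\eta$ be the convolution of $x\mapsto\max(R+1-x,\eta)$ with a smooth symmetric probability density supported in $[-\eta,\eta]$. Then $d_\eta$ is convex and $|d_\eta'|\le1$. Moreover, $d_\eta(x)=R+1-x$ for $x\le R$, and $d_\eta(x)=\eta$ for $x\ge R+1$. Fix a smooth $\chi\ge0$ that vanishes on $]-\infty,-1]$ and equals $1$ on $[0,\infty[$, and set
\[
\phi(x)=\frac{12\,\chi(x-R)}{\nu\,d_\eta(x)^2}.
\]
Since $(d_\eta^{-2})''\le6d_\eta^{-4}$, we have, with $C$ independent of $\eta$ and $R$,
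\begin{equation}\label{eq:super}
\frac12\phi''-\frac\nu4\phi^2\le C\,\ind_{[R-1,R]}-\frac{36}{\nu\eta^4}\,\ind_{[R+1,\infty[} .
\end{equation}
Equation \eqref{eq:weak} extends to this $\phi$ because $m$ decays exponentially. Its left-hand side is non-negative, as $\langle u_0,\phi\rangle=0$. So $-M_t(\phi)\le\int_0^t\langle u,\frac12\phi''\rangle\,\dd s$. For $t\le\sigma$ we also have $\frac12\langle M(\phi)\rangle_t\ge\frac\nu4\int_0^t\langle u,\phi^2\rangle\,\dd s$. Put $I=\int_0^T\!\int_{R-1}^Ru\le T$. Then \eqref{eq:super} gives, for $t\le\sigma$,
\[
\exp\Big(-M_t(\phi)-\frac12\langle M(\phi)\rangle_t\Big)\le\exp\Big(CI-\frac{36}{\nu\eta^4}\int_0^t\!\!\int_{R+1}^\infty u\Big).
\]
Stopped at $\sigma$, the left-hand side is a bounded local martingale, so it has mean one. Let $G$ be the event that $u$ vanishes on $[0,\sigma]\times[R+1,\infty[$. Letting $\eta\downarrow0$, we obtain $1\le\E[e^{CI}\ind_G]$. Hence
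\[
\PP(G^c)\le\E[e^{CI}-1]\le C\,\E[I]\le Ce^{-R/C}.
\]
Together with \eqref{eq:sigma}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edges}]
The field $1-u(t,-x)$ solves the same equation as $u$, so it suffices to treat the right edge. Proposition \ref{prop:edge} applies to $u_1$ with $\gamma'=1$, for every seed bank and every $T$. Thus $D(t)<\infty$.

If $\gamma>2/3$, then $\inf_n\nu_n>0$, and the $\Phi_n$ satisfy \eqref{eq:P} uniformly with some $\gamma'>2/3$. The tail bound is Proposition \ref{prop:edge} for $u_n$ with $n=t$ and $T=1$.

If $\gamma\le2/3$, Theorem \ref{thm:limit} shows that $\int_r^{r+1}u_n(1,x)\,\dd x$ converges in probability to a positive constant, for every $r$. Hence $\PP(R(u(n,\cdot))\ge r\ell_n)\to1$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

This section contains the estimates used above. All but the last concern only lineages.

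\begin{lemma}\label{lem:displacement}
For a lineage from $(0,0)$, and $t,R>0$,
\[
\bP\Big(\sup_{r\le t}|X(r)|\ge R\Big)\le6\exp\big(-R\sqrt{\Phi(1/t)}\big).
\]
Moreover, $V(t):=\bE[\alpha(t)]\le e/\Phi(1/t)$, and $\bE[\alpha(t)^k]\le k!\,V(t)^k$ for $k\ge1$.
\end{lemma}

By the Markov property, the first bound also holds, given $\cG_r$, for the displacement between levels $r$ and $r+t$. By concavity, $\Phi(1/t)\ge\min(1,1/t)$.

\begin{proof}
Let $T_R$ be the hitting time of $R$ by $B$. The probability is at most
\[
2\bP(S_{T_R}\le t)\le2e\,\bE\big[e^{-T_R\Phi(1/t)}\big]=2e\exp\big(-R\sqrt{2\Phi(1/t)}\big).
\]
Likewise $V(t)=\int_0^\infty\bP(S_a\le t)\,\dd a\le e/\Phi(1/t)$. For the moments, write $\alpha(t)^k/k!$ as the integral of $\ind_{\{S_{a_k}\le t\}}$ over $a_1<\dots<a_k$. On this event each of the $k$ independent increments of $S$ is at most $t$.
\end{proof}

\begin{lemma}\label{lem:green}
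Let $\Phi$ be admissible or $\Phi(\lambda)=\lambda^\gamma$, and assume \eqref{eq:P} with $\gamma'>2/3$. Then $g$ exists, $\|\tilde g\|_2\le C$, and
\begin{equation}\label{eq:modulus}
\|\tilde g(\cdot-(s,x))-\tilde g\|_2^2\le C\big(|s|^{3\gamma'/2-1}+|x|^{3-2/\gamma'}\big),
\end{equation}
where $C$ depends only on $c_0$ and $\gamma'$. For $\Phi(\lambda)=\lambda^\gamma$, $s=0$ and $|x|\le1$, the left-hand side is at least $c|x|^{3-2/\gamma}$.

Assume \eqref{eq:RV}. If $\gamma>2/3$, then $\tilde g_n$ converges in $L^2$ to the function $\tilde g$ belonging to $\lambda^\gamma$. If $\gamma\le2/3$, then $\|\tilde g_n\|_2\to\infty$.
\end{lemma}

\begin{proof}
The Green measure weighted by $e^{-t}$ has Fourier transform $(\Phi(1-i\omega)+\xi^2/2)^{-1}$. For $\operatorname{Re}\lambda>0$, the numbers $\xi^2$, $\lambda$, $\lambda^\gamma$ and $\lambda/(\lambda+c_l')$ lie in a common closed quadrant. Also $|\lambda/(\lambda+c_l')|\ge|\lambda|/(|\lambda|+c_l')$. Hence
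\begin{equation}\label{eq:symbol}
|\Phi(1-i\omega)+\xi^2/2|\ge2^{-1/2}\big(\Phi(|1-i\omega|)+\xi^2/2\big)\ge c\big((1+|\omega|)^{\gamma'}+\xi^2\big).
\end{equation}
The inverse square of the right-hand side has integral $C(1+|\omega|)^{-3\gamma'/2}$ in $\xi$, and at most $C|\xi|^{2/\gamma'-4}$ in $\omega$. In particular it is integrable on $\R^2$. The upper bounds now follow from Plancherel's theorem and
\[
|e^{i(\omega s+\xi x)}-1|^2\le8\min(1,\omega^2s^2)+8\min(1,\xi^2x^2).
\]
For the lower bound, restrict the integral to $1\le|\xi x|\le2$ and $|\omega|\le|x|^{-2/\gamma}$. There the integrand is at least $cx^4$.

By \eqref{eq:rescaled} and Vitali's theorem, $\Phi_n(1-i\omega)\to(1-i\omega)^\gamma$. If $\gamma>2/3$, then \eqref{eq:symbol} holds uniformly in $n$ with some $\gamma'>2/3$, and dominated convergence applies. If $\gamma\le2/3$, Fatou's lemma gives $\liminf_n\|\tilde g_n\|_2^2\ge c\int(1+|\omega|)^{-3\gamma/2}\,\dd\omega=\infty$.
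\end{proof}

\begin{lemma}[Intersection local time]\label{lem:localtime}
Let $\Phi$ be as in Lemma \ref{lem:green}, and let $Z,Z'$ be independent lineages from $z,z'$. Let $\chi_\eps$ be continuous probability densities on $\R^2$ whose supports shrink to the origin. There is a random measure $\Lambda$, not depending on the choice of $\chi_\eps$, such that
\[
\Lambda_\eps(f):=\int_0^\infty\!\!\int_0^\infty f(Z_a)\chi_\eps(Z_a-Z'_{a'})\,\dd a\,\dd a'\longrightarrow\int f\,\dd\Lambda\quad\text{in }L^2,\qquad f\in C_c(\R^2).
\]
It has mean density $g(\cdot-z)g(\cdot-z')$, is carried by the intersection of the traces, and charges no single level. Above a stopping level, it is the intersection local time of the restarted lineages.

Under \eqref{eq:RV} with $\gamma>2/3$, finitely many independent $\Phi_n$-lineages and their intersection local times converge jointly in law to those for $\lambda^\gamma$.
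\end{lemma}

\begin{proof}
The occupation measure of $Z$ has mean density $g(\cdot-z)$ and second moment density
\[
G_z(w_1,w_2)=g(w_1-z)g(w_2-w_1)+g(w_2-z)g(w_1-w_2).
\]
By Lemma \ref{lem:green}, this function is square integrable on every set where the levels are bounded. By independence,
\begin{equation}\label{eq:second}
\bE[\Lambda_\eps(f)\Lambda_{\eps'}(f)]=\big\langle(f\otimes f)G_z,\,(\chi_\eps\otimes\chi_{\eps'})*G_{z'}\big\rangle\longrightarrow\big\langle(f\otimes f)G_z,G_{z'}\big\rangle
\end{equation}
as $\eps,\eps'\to0$. So $\Lambda_\eps(f)$ is Cauchy in $L^2$, and the limit does not depend on the mollifiers. Along a subsequence, the measures $\Lambda_\eps$ converge vaguely almost surely, which defines $\Lambda$. Its mean and its support can be read off from the approximation. Its second moment measure has the density $G_zG_{z'}$, so almost surely it charges no level. Strictly above a stopping level, the approximations for the original and the restarted lineages agree locally for small $\eps$. So do their limits.

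For fixed $\eps$, the variable $\Lambda_\eps(f)$ is an almost surely continuous functional of the two paths in the Skorokhod topology. Since $\tilde g_n\to\tilde g$ in $L^2$, the corresponding functions $G_z$ and $G_{z'}$ converge in $L^2$ on sets of bounded level. So \eqref{eq:second} gives
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\bE\Big[\Big(\Lambda_{n,\eps}(f)-\int f\,\dd\Lambda_n\Big)^2\Big]=0,
\]
and the joint convergence follows.
\end{proof}

In the next four lemmas $\Phi(\lambda)=\lambda^\gamma$ with $2/3<\gamma\le1$, and $\nu=\infty$. We use the notation \eqref{eq:exponents}. For two independent lineages, $\tau$ is the lowest level at which their traces intersect.

\begin{lemma}\label{lem:meeting}
Almost surely on $\{\tau<\infty\}$, we have $Z(\tau)=Z'(\tau)=(\tau,X(\tau))$, and $\Lambda(r)>0$ for all $r>\tau$. For lineages from distinct points, the finite $\tau^{ij}$ are almost surely distinct, and different from any fixed level.
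\end{lemma}

\begin{proof}
Let $\gamma<1$. A fixed level other than the starting level is almost surely not visited by the trace of a lineage \cite[Section III.2]{B96}. So the countably many levels at which $Z$ begins a jump have laws without atoms. By independence, none of them is visited by the trace of $Z'$, and vice versa. Hence no jump begins at $\tau$, which gives $Z(\tau)=Z'(\tau)=(\tau,X(\tau))$. For distinct starting points, the law of $\tau^{ij}$ has no finite atoms for the same reason. So $\tau^{ij}$ is not visited by the trace of a third lineage, and there are no ties. For $\gamma=1$ these are standard properties of Brownian motions.

By the strong Markov property, it remains to show that two lineages from $(0,0)$ have $\Lambda(r)>0$ for all $r>0$. The probability $\bP(\Lambda(r)>0)$ is positive, since the mean is. By scaling it does not depend on $r$. Blumenthal's zero-one law for the L\'evy process $(Z_a,Z_a')$ completes the proof.
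\end{proof}

\begin{lemma}\label{lem:pair}
Let two lineages start from $z=(s,x)$ and $z'=(s',x')$, and put $\bar s=(s+s')/2$ and $\delta=|x-x'|$.
\begin{enumerate}[(a)]
\item For $T>0$, we have $\bP(\tau>\bar s+T)\le C(|s-s'|^\beta+\delta^\rho)T^{-\beta}$.
\item If $s=s'=0$ and $T\ge\delta^{2/\gamma}$, then $\bP(\tau>T)\ge c\,\delta^\rho T^{-\beta}$.
\item If $s=s'=0$, the probability that one of the lineages moves a distance $R$ by level $\tau$ is at most $C(\delta/R)^\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute $\bE\int e^{-2r}\,\dd\Lambda(r)$ from the mean density, and also from the strong Markov property at $\tau$. This gives $e^{-2\bar s}\langle\tilde g(\cdot-z),\tilde g(\cdot-z')\rangle=\bE[e^{-2\tau}]\,\|\tilde g\|_2^2$, that is,
\[
\bE\big[1-e^{-2(\tau-\bar s)}\big]=\frac{\|\tilde g(\cdot-z)-\tilde g(\cdot-z')\|_2^2}{2\|\tilde g\|_2^2}.
\]
As $\tau\ge\bar s$, the bound \eqref{eq:modulus} with $\gamma'=\gamma$ gives (a) for $T=1$. Scaling gives it for all $T$.

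In the setting of (b), let $0<\eta<1$. The lower bound in Lemma \ref{lem:green}, scaling and (a) give
\[
c\,\eta^\beta\delta^\rho T^{-\beta}\le\bE\big[1-e^{-2\eta\tau/T}\big]\le\bP(\tau>T)+\frac{2\eta}{T}\int_0^T\bP(\tau>r)\,\dd r\le\bP(\tau>T)+C\eta\,\delta^\rho T^{-\beta}.
\]
Since $\beta<1$, a small $\eta$ yields (b).

For (c) we may take $R=1$, by scaling. On the event in question, either $\tau>1$, or for some $j\ge1$ we have $\tau>2^{-j}$ and a lineage moves at least $\theta_j$ between levels $2^{-j}$ and $2^{1-j}$. By (a) and Lemma \ref{lem:displacement}, the probability is at most
\[
C\delta^\rho+C\delta^\rho\sum_{j\ge1}2^{j\beta}\exp(-\theta_02^{j\gamma/4})\le C\delta^\rho .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:four}
Start coalescing lineages at level $0$ from $x$, $x+\delta$, $y$ and $y+\delta$, where $0<|x-y|\le1$. Then
\[
\bP\big(Y^1(1)\ne Y^2(1),\ Y^3(1)\ne Y^4(1)\big)\le C\delta^{2\rho}|x-y|^{-\rho}.
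\]
\end{lemma}

\begin{proof}
If $|x-y|\le4\delta$, this follows from consistency and Lemma \ref{lem:pair}(a). Otherwise, let $\sigma$ be the minimum of $1$ and the first level at which $Z^1$ or $Z^2$ has moved a distance $|x-y|/4$. Define $\sigma'$ in the same way from $Z^3$ and $Z^4$. The two pairs do not meet up to level $\sigma\wedge\sigma'$.

Consider the part of the event on which $\sigma\le\sigma'$. It is contained in
\[
G\cap\{Y^3(1)\ne Y^4(1)\},\qquad\text{where }G=\{\sigma\le\sigma',\ \tau^{12}>\sigma,\ \tau^{34}>\sigma\}\in\cG_\sigma .
\]
On $G$, the strong Markov property and consistency give $\bP(Y^3(1)\ne Y^4(1)\,|\,\cG_\sigma)=\bP(\tau^{34}>1\,|\,\cG_\sigma)$. Since $(Z^1,Z^2)$ and $(Z^3,Z^4)$ are independent, this part has probability at most
\[
\bP(\tau^{12}>\sigma)\,\bP(\tau^{34}>1)\le C\Big(\frac{\delta}{|x-y|}\Big)^\rho\delta^\rho,
\]
by parts (a) and (c) of Lemma \ref{lem:pair}. The part on which $\sigma'\le\sigma$ is symmetric.
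\end{proof}

\begin{lemma}[Coming down from infinity]\label{lem:cdi}
Let $\gamma<1$ and $w(x)=(1+|x|)^{-2}$. Start finitely many coalescing lineages at level $0$. Let $I_t$ be the set of labels alive at level $t$, and let $s_i$ be the level of $Z^i(1)$. Then
\[
\bE\sum_{i\in I_t}w(X^i(t))\le Ct^{-\gamma/2}\quad\text{for }0<t\le1,\qquad\bE\sum_{i\in I_1}w(X^i(1))\,s_i^\beta\le C,
\]
where $C$ depends only on $\gamma$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ be the starting positions, and $\zeta_i$ the level at which $i$ is removed. We compare the weighted number of lineages with their weighted active time,
\[
N(t)=\bE\sum_{i\in I_t}w(X^i(t)),\qquad A(t)=\bE\sum_{i=1}^k\int_0^{\alpha^i(t\wedge\zeta_i)}w(x_i+B_a^i)\,\dd a .
\]
We use repeatedly that $w(x+y)\le w(x)(1+|y|)^2$.

\emph{Step 1: active time controls the number of lineages.} At a fixed level $r>0$, each lineage is almost surely inside a jump, and for $i\in I_r$ this jump began while $i$ was alive. Given the other lineages, $\alpha^i(r\wedge\zeta_i)$ is a stopping time for $Z^i$. So the compensation formula gives
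\[
N(r)\le\bE\sum_i\int_0^{\alpha^i(r\wedge\zeta_i)}w(x_i+B^i_a)\,\bar\Pi(r-S_a^i)\,\dd a,\qquad\bar\Pi(s)=\frac{s^{-\gamma}}{\Gamma(1-\gamma)} .
\]
Hence $\int_0^tN(r)\,\dd r\le Ct^{1-\gamma}A(t)$. Since $I_t\subseteq I_r$, Lemma \ref{lem:displacement} gives $N(t)\le CN(r)$ for $r\le t\le1$. Therefore
\begin{equation}\label{eq:NA}
N(t)\le C_1t^{-\gamma}A(t),\qquad t\le1 .
\end{equation}

\emph{Step 2: crowded lineages have little active time.} We show that for every $\eta>0$ there is $C_\eta$ with
\begin{equation}\label{eq:AN}
A(2t)-A(t)\le\eta\,t^\gamma N(t)+C_\eta t^{\gamma/2},\qquad t\le1 .
\end{equation}
Condition on $\cG_t$. Only those $i\in I_t$ with $Z^i(t)\in[t,2t]\times\R$ contribute to the left-hand side. Cut this strip into boxes with sides $\kappa t$ and $(\kappa t)^{\gamma/2}$, where $1/\kappa$ is a large integer. In each occupied box choose one lineage as its leader. The law of the system does not depend on the labelling, so we may give the leaders the smallest labels.

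By Lemma \ref{lem:displacement} and the Cauchy--Schwarz inequality, a leader contributes at most $Ct^\gamma w(X^i(t))$ in expectation. Summing over the boxes, all leaders together contribute at most $Ct^\gamma\kappa^{-1}(\kappa t)^{-\gamma/2}$.

Any other lineage $i$ has been removed by the time its path merges with that of its leader. By consistency, these two paths form a coalescing pair started in the same box. By Lemma \ref{lem:pair}(a), they merge within $\sqrt\kappa\,t$ of the level of $Z^i(t)$, except with probability $C\kappa^{\beta/2}$. So the active time of $i$ in the strip is at most a copy of $\alpha(\sqrt\kappa\,t)$ outside this exceptional event, and always at most a copy of $\alpha(t)$. By Lemma \ref{lem:displacement}, its $L^2$-norm is at most $Ct^\gamma(\kappa^{\gamma/2}+\kappa^{\beta/8})$. By the Cauchy--Schwarz inequality, the expected contribution of $i$ is then at most $\eta t^\gamma w(X^i(t))$, provided $\kappa=\kappa(\eta)$ is small. This proves \eqref{eq:AN}.

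\emph{Step 3: conclusion.} Choose $\eta$ with $1+C_1\eta\le2^{\gamma/4}$. By \eqref{eq:NA} and \eqref{eq:AN}, the function $F(t)=t^{-\gamma/2}A(t)$ satisfies
\[
F(2t)\le2^{-\gamma/4}F(t)+C_\eta .
\]
Moreover, $F(t)\le Ckt^{\gamma/2}\to0$ as $t\downarrow0$. By iteration, $F\le C$ on $]0,1]$, with $C$ independent of the starting points and their number. Now \eqref{eq:NA} gives the first claim.

For the second claim, the lineages with $s_i\le2$ contribute at most $2^\beta N(1)$. The others made a jump longer than $1$. By the compensation formula they contribute at most $A(1)\int_1^\infty(1+s)^\beta\,\Pi(\dd s)$, and this integral is finite because $\beta<\gamma$.
\end{proof}

The last lemma provides tightness. Its constant does not depend on $\nu$.

\begin{lemma}\label{lem:increments}
Let $\Phi$ be admissible and satisfy \eqref{eq:P}, and let $u$ solve \eqref{eq:delay}. For $\phi\in C_c^\infty(\R)$, integers $p\ge1$ and $0\le t\le t+h\le T$,
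\[
\big\|\langle u(t+h,\cdot)-u(t,\cdot),\phi\rangle\big\|_{L^{2p}(\PP)}\le Ch^{\gamma'/4},
\]
where $C$ depends only on $c_0$, $\gamma'$, $\phi$, $p$ and $T$.
\end{lemma}

\begin{proof}
Let $K$ be a compact interval containing the support of $\phi$, and let $0<l\le T$. By Lemma \ref{lem:displacement}, we have $\int_0^l\!\int g=V(l)\le Cl^{\gamma'}$ and $\int_0^l\!\int x^2g=\frac12\bE[\alpha(l)^2]\le V(l)^2$. So $g$ has mass at least $V(l)/2$ on $[0,l]\times[-R,R]$, where $R=\sqrt{2V(l)}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:glower}
\int_0^l\!\!\int_{-R}^Rg^2\ge c\,V(l)^{3/2}/l .
\end{equation}
For $s\le t'$, Equation \eqref{eq:mild} and $0\le u\le1$ give
\[
\E\Big[\int_s^{t'}\!\!\int_\R g(t'-r,x-y)^2\,Q(\dd r,\dd y)\,\Big|\,\cF_s\Big]=\operatorname{Var}(u(t',x)\,|\,\cF_s)\le1 .
\]
Integrate this over $t'\in[s,s+2l]$ and over $x$ within distance $R$ of $K$. With \eqref{eq:glower} we obtain
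\[
\E[Q([s,s+l]\times K)\,|\,\cF_s]\le Cl^2V(l)^{-3/2}\qquad\text{for all }s\ge0 .
\]
Recall the energy inequality: if the conditional expected remaining increase of a continuous adapted increasing process is always at most $A$, then its total increase has $p$-th moment at most $p!A^p$. It gives
\begin{equation}\label{eq:Qp}
\|Q([s,s+l]\times K)\|_{L^p(\PP)}\le Cl^2V(l)^{-3/2}.
\end{equation}

By \eqref{eq:Phi}, the function $\Phi$ is a complete Bernstein function, so $1/\Phi$ is a Stieltjes function \cite[Theorem 7.3]{SSV}. It vanishes at infinity, and is therefore the Laplace transform of a completely monotone function, namely $q=V'$. Laplace transforms show that $bq+\bar\Pi*q=1$. So the solution of the Volterra equation \eqref{eq:weak} is
\[
y(t)=\int_0^tq(t-s)\langle u(s,\cdot),\tfrac12\phi''\rangle\,\dd s+\int_0^tq(t-s)\,\dd M_s(\phi).
\]
As $q$ is decreasing, the first term changes by at most $CV(h)\le Ch^{\gamma'}$ between $t$ and $t+h$. The increment of the second term is
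\[
\int_t^{t+h}q(t+h-s)\,\dd M_s(\phi)-\int_0^t\big(q(t-s)-q(t+h-s)\big)\,\dd M_s(\phi).
\]
Since $q$ is decreasing and convex, $q(l)\le V(l)/l$ and $|q'(l)|\le4V(l)/l^2$. Split each integral into blocks on which the distance from $s$ to the upper limit lies in $[l,2l]$, where $l\le T$ is a power of $2$. On such a block the integrand is at most $C\min(1,h/l)V(l)/l$. By the Burkholder--Davis--Gundy inequality and \eqref{eq:Qp}, the squared $L^{2p}$-norm of the increment is at most
\[
C\sum_l\min(1,h/l)^2\,V(l)^{1/2}\le C\sum_l\min(1,h/l)^2\,l^{\gamma'/2}\le Ch^{\gamma'/2}.\qedhere
\]
\end{proof}

\end{document}
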